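\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ren}{\mathbb{R}^N}
\newcommand{\Om}{\Omega}
\newcommand{\Lp}{(-\Delta_p)^s}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[On Talenti's comparison for the fractional $p$-Laplacian]{On Talenti's comparison principle for elliptic and parabolic fractional $p$-Laplacian problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve
$$
(P)\left\{
\begin{array}{rcll}
\Lp u&=&f&\text{ in }\Om,\\
u&=&0&\text{ in }\ren\setminus\Om,
\end{array}\right.
$$
where $\Om$ is bounded, $0<s<1$ and $p>1$, and let $v$ solve the same problem after Schwarz symmetrization of $\Om$ and $f$. For $p=2$, and for the local $p$-Laplacian, $u$ is less concentrated than $v$. Whether this persists for the fractional $p$-Laplacian has been an open problem.

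We prove that it is false for every $p>2$ with $sp<N$, and that it cannot be repaired by comparing powers of $u$ and $v$. The parabolic version is false for every $p>2$ and all $s$ and $N$.

For $1<p<2$ we show that $|u|^{p-1}$ is less concentrated than $2^{2-p}v^{p-1}$ for all domains and all integrable data, and we give the parabolic analogue. Among radially nonincreasing data the comparison holds with no constant. For compactly supported data of this kind and $\frac{2N}{N+s}<p<2$, it follows that the mass distribution approaches that of the Barenblatt solution at the rate $1/t$.
\end{abstract}

\maketitle

\section{Introduction.}

We study the effect of Schwarz symmetrization on the problems
\begin{equation}\label{ell}
\left\{
\begin{array}{rcll}
\Lp u&=&f&\text{ in }\Om,\\
u&=&0&\text{ in }\ren\setminus\Om,
\end{array}\right.
\end{equation}
and
\begin{equation}\label{par}
\left\{
\begin{array}{rcll}
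u_t+\Lp u&=&f&\text{ in }\Om\times(0,T),\\
u&=&0&\text{ in }(\ren\setminus\Om)\times(0,T),\\
u(\cdot,0)&=&u_0&\text{ in }\Om.
\end{array}\right.
\end{equation}
Here $\Om\subset\ren$ is open and bounded, $N\ge1$, $0<s<1$, $p>1$ and
$$
\Lp u(x)=\mathrm{P.V.}\int_{\ren}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{N+sp}}\,dy .
$$
Let $\Om^\#$ be the centered ball with the measure of $\Om$, and let $f^\#$ be the symmetric decreasing rearrangement of $|f|$. Denote by $v$ the solution in $\Om^\#$ with data $f^\#$ and $u_0^\#$. The question is whether $u\prec v$, which means that $\int_{B_r}u^\#\le\int_{B_r}v$ for all $r$. For \eqref{ell}, the homogeneity of the operator also suggests the form $|u|^{p-1}\prec v^{p-1}$. Such a comparison reduces a priori estimates, with their best constants, to radial problems.

For the local $p$-Laplacian the answer is positive for all $p>1$. Talenti \cite{Ta1,Ta2} proved the pointwise bound $u^\#\le v$ in the stationary case. For evolution equations the comparison of concentrations is due to Bandle \cite{Ban} in the linear case and to V\'azquez in the nonlinear one, see \cite{Va05}.

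For nonlocal operators with $p=2$, comparison of concentrations was obtained through the extension method in \cite{DV,VV,SVV}. Ferone and Volzone \cite{FV1} gave a direct proof and showed that the pointwise bound fails. More general linear kernels are treated in \cite{FPV}. V\'azquez and Volzone \cite{VV} also found that the parabolic comparison fails for $u_t+(-\Delta)^su^m=0$ when $m>1$.

The closest work for $p\neq2$ is \cite{FV2}. There the concentration of a power of $u$ is estimated by the solution of an auxiliary \emph{linear} radial problem, and the comparison with the symmetrized problem for $\Lp$ itself is left open. To our knowledge it has remained open, for both \eqref{ell} and \eqref{par}. The recent comparison principles in \cite{BRS,YZ} are pointwise results of a different kind.

Our main purpose is to answer this question in the negative. For every $p>2$ with $sp<N$ and every $\gamma>0$, the relation $u^\gamma\prec v^\gamma$ fails for \eqref{ell}, even in a ball and with a bounded nonnegative radial datum. For \eqref{par} the comparison fails for every $p>2$. For $p<2$ the situation is different. We prove comparison with the symmetrized problem up to the factor $2^{2-p}$, and with no factor when the data are radially nonincreasing. Two points are not decided here: whether that factor can always be removed, and the stationary case with $p>2$ and $sp\ge N$.

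Our main tool is a flux that also appears in the work of Abdellaoui, Attar, Bentifour and Peral \cite{AABP}. To treat \eqref{par} with $L^1$ data, they test approximating problems with truncations. This bounds the integral of $|u(x)-u(y)|^{p-1}|x-y|^{-N-sp}$ over pairs of points on opposite sides of a level by the mass of the data above that level. They use this flux at high levels to construct entropy solutions. We use it at all levels, as is also done in \cite{FV1,FV2}, and ask what the flux says about the function. For $p\le2$, smaller flux forces smaller concentration. For $p>2$, a high peak loses so much by long jumps that lowering it slightly compensates for a much larger gain of mass elsewhere.

The paper is divided as follows.

Section \ref{sec2} collects the notions of solution, the facts on rearrangements and the flux identity.

Section \ref{sec3} contains the counterexamples for $p>2$.

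Section \ref{sec4} proves the comparison theorems for $p\le2$, by approximating the kernel and the data.

Section \ref{sec5} applies them to the large time behavior in $\ren$.

\section{Preliminaries and functional tools}\label{sec2}

All balls $B_r$ are centered at the origin, and functions on $\Om$ are extended by zero. For a radial function we write $u(r)$ for its value at $|x|=r$. We call a function \emph{symmetric decreasing} if it is nonnegative, radial and nonincreasing in $|x|$. We set
$$
\Phi(t)=|t|^{p-2}t,\qquad K(z)=|z|^{-N-sp},\qquad T_k(t)=\max\{-k,\min\{t,k\}\}.
$$

\begin{Definition}
We write $f\prec g$ if $\int_{B_r}f^\#\,dx\le\int_{B_r}g^\#\,dx$ for all $r>0$.
\end{Definition}

Recall that $\int_{B_r}f^\#=\sup\{\int_E|f|:|E|=|B_r|\}$, and that $f\prec g$ implies $|f|^a\prec|g|^a$ for all $a\ge1$, see \cite{ALT}. We need two more classical results.

\begin{Theorem}[Riesz inequality, see \cite{AL}]\label{riesz}
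Let $J$ be a symmetric decreasing kernel and $u\in L^p(\ren)$. Then $\iint|u(x)-u(y)|^pJ(x-y)\,dx\,dy$ does not increase when $u$ is replaced by $u^\#$. If $J\in L^1(\ren)$ and $A,D$ have finite measure, then
$$
\int_A\int_{\ren\setminus D}J(x-y)\,dy\,dx\ge\int_{A^\#}\int_{\ren\setminus D^\#}J(x-y)\,dy\,dx .
$$
\end{Theorem}

\begin{Theorem}[see \cite{Ry,Bu,ALT}]\label{ryff}
Let $B$ be a ball and $1<m<\infty$. Let $h,g\in L^m(B)$ be symmetric decreasing, with $h\prec g$ and $\int h=\int g$. Then there are radial functions $f_j\ge0$ on $B$ such that $f_j^\#=g$ and $f_j\rightharpoonup h$ in $L^m(B)$.
\end{Theorem}

The last statement is the description of the weak closure of a rearrangement class on the interval $(0,|B|)$, written in the variable $|B_{|x|}|$.

Let $X(\Om)=\{u\in W^{s,p}(\ren):u=0\text{ a.e. outside }\Om\}$ and
$$
\E(u,\varphi)=\frac12\iint_{\mathbb{R}^{2N}}\Phi(u(x)-u(y))(\varphi(x)-\varphi(y))K(x-y)\,dx\,dy .
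$$
If $sp<N$, then $X(\Om)$ embeds compactly in $L^a(\Om)$ for $a<p^*_s=\frac{Np}{N-sp}$. It always embeds compactly in $L^p(\Om)$, see \cite{DPV}.

\begin{Definition}\label{energy}
Let $\lambda\ge0$. Let $f\in L^\infty(\Om)$, or let $sp<N$ and $f\in L^m(\Om)$ with $m>(p_s^*)'$. The energy solution of $\lambda u+\Lp u=f$ in $\Om$ is the unique minimizer in $X(\Om)$ of
$$
\frac1p\E(u,u)+\int_\Om\Big(\frac\lambda2u^2-fu\Big)dx .
$$
For $f\in L^1(\Om)$, a solution of \eqref{ell} is an a.e. limit, along a subsequence, of the energy solutions with $\lambda=0$ and data $T_n(f)$.
\end{Definition}

Energy solutions are nondecreasing in $f$, as one sees by testing with the positive part of a difference. In a ball, radial data give radial solutions by uniqueness. Symmetric decreasing data give symmetric decreasing solutions, by uniqueness and Theorem \ref{riesz}.

\begin{Lemma}\label{weakc}
Let $sp<N$, $(p_s^*)'<m<\infty$ and $f_j\rightharpoonup f$ in $L^m(\Om)$. Then the corresponding energy solutions of \eqref{ell} satisfy $u_j\to u$ in $L^{m'}(\Om)$.
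\end{Lemma}

\begin{proof}
The sequence $u_j$ is bounded in $X(\Om)$, hence relatively compact in $L^{m'}(\Om)$. By lower semicontinuity, each limit point minimizes the functional with datum $f$.
\end{proof}

For bounded data, the solution of \eqref{par} is the gradient flow of $\frac1p\E(u,u)$ in $L^2(\Om)$ with forcing $f$. It is the limit in $C([0,T];L^2(\Om))$ of the implicit Euler scheme, see \cite{Bar,MRT}. For $p\ge2$ it is the unique $u\in L^p(0,T;X(\Om))$ with $u_t\in L^{p'}(0,T;X(\Om)')$ that satisfies the equation and the initial condition, see \cite{Lio}. Solutions are bounded, are nondecreasing in the data, and satisfy
\begin{equation}\label{contr}
\|u(t)-\tilde u(t)\|_1\le\|u_0-\tilde u_0\|_1+\int_0^t\|f(\tau)-\tilde f(\tau)\|_1\,d\tau .
\end{equation}
For integrable data we take, as in \cite{AABP}, the limit in $C([0,T];L^1(\Om))$ of the solutions with data $T_n(u_0)$ and $T_n(f)$.

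We now introduce the flux of $u$ out of a set $E$,
$$
\F(u,E)=\int_E\int_{\ren\setminus E}\Phi(u(x)-u(y))K(x-y)\,dy\,dx .
$$
For $E=\{u>k\}$ this is the term produced by the test functions $\e^{-1}T_\e((u-k)_+)$ as $\e\to0$. For symmetric decreasing $u$ we write $Q_u(r)=\F(u,B_r)$. The next lemma allows us to construct solutions by prescribing their flux.

\begin{Lemma}\label{sandwich}
Let $sp<N$ and $m>(p_s^*)'$. Let $U$ and $h\in L^m_{loc}(\ren)$ be symmetric decreasing. Assume that for all $r>0$
$$
\int_{B_r}\int_{\ren}|U(x)-U(y)|^pK(x-y)\,dy\,dx<\infty,\qquad Q_U(r)=\int_{B_r}h\,dx .
$$
Then the energy solution $u_L$ of \eqref{ell} in $B_L$ with datum $h$ satisfies
$$
(U-U(L))_+\le u_L\le U .
$$
\end{Lemma}

\begin{proof}
A radial $\varphi\in C_c^\infty(\ren)$ can be written as $\varphi=-\int_0^\infty\varphi'(r)\chi_{B_r}\,dr$. By Fubini's theorem,
$$
\E(U,\varphi)=-\int_0^\infty\varphi'(r)Q_U(r)\,dr=\int h\varphi\,dx .
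$$
By mollification this extends to all radial $\varphi\in X(B_L)$, and so $\E(U,\varphi)=\E(u_L,\varphi)$ for such $\varphi$. Take $\varphi=(u_L-U)_+$ and then $\varphi=(U-U(L)-u_L)_+$. Since $\Phi$ is strictly increasing, both functions are constant, hence zero. Finally, $u_L\ge0$.
\end{proof}

\section{Failure of the comparison principle}\label{sec3}

\subsection{The stationary problem}
We shall prove the following theorem.

\begin{Theorem}\label{th1}
Let $sp<N$ and $\gamma>0$, and assume that $p>2$ or $\gamma<p-1$. Then there are a ball $B$ and a bounded radial function $f\ge0$ on $B$ with the following property. If $u$ and $v$ solve \eqref{ell} in $B$ with data $f$ and $f^\#$, then $u^\gamma\prec v^\gamma$ is false.
\end{Theorem}

We assume these hypotheses throughout the subsection. The example is a perturbation of
$$
V(x)=\frac{|x|^{-\alpha}}{\alpha},\qquad 0<\alpha\le\alpha_0:=\min\Big\{\frac{N-sp}{2p},\frac N{2(\gamma+1)}\Big\}.
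$$
For $|x|<|y|$ we have
\begin{equation}\label{Vdiff}
V(x)-V(y)=\int_{|x|}^{|y|}t^{-1-\alpha}dt\le\int_{|x|}^{|y|}\max\{t^{-1},t^{-1-\alpha_0}\}\,dt .
\end{equation}
By scaling,
\begin{equation}\label{QV}
Q_V(r)=Q_V(1)\,r^b,\qquad b=N-sp-\alpha(p-1)\in(0,N).
\end{equation}
Moreover, $Q_V(1)$ is bounded uniformly in $\alpha$. Indeed, the set of $x$ with $|x|<1<|x+z|$ has measure $O(|z|)$. By \eqref{Vdiff}, the pairs with $|x-y|<1/2$ therefore contribute at most $C\int_{B_1}|z|^{p-N-sp}dz$. The remaining pairs give a bounded contribution because $\alpha_0(p-1)<N$.

Up to the factor $p-1$, the first variation of the flux at $V$ in a radial direction $w$ is
$$
J_w(r)=\int_{B_r}\int_{\ren\setminus B_r}(V(x)-V(y))^{p-2}(w(x)-w(y))K(x-y)\,dy\,dx .
$$
Fix a symmetric decreasing $\zeta\in C_c^\infty(B_1)$ with $\zeta=1$ on $B_{1/2}$, and put $\zeta_\lambda(x)=\zeta(x/\lambda)$. We first find a direction that lowers the flux through every sphere and yet raises the concentration in $B_1$.

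\begin{Lemma}\label{linear}
There are $\alpha\in(0,\alpha_0]$ and positive numbers $A,\delta,\rho,R$ such that the function $\eta=A\zeta_\rho+\delta\zeta_R$ satisfies
\begin{equation}\label{lin1}
J_\zeta(r)\le\tfrac12J_\eta(r)\quad\text{for all }r>0
\end{equation}
and
\begin{equation}\label{lin2}
\int_{B_1}V^{\gamma-1}(\zeta-\eta)\,dx>0 .
\end{equation}
\end{Lemma}

\begin{proof}
We shall always take
\begin{equation}\label{param}
R\ge8,\qquad \alpha\le\alpha_0,\qquad R^{2\alpha}\le2,\qquad\rho\le1/4 .
\end{equation}
The constants below may depend on $N,s,p,\gamma,\zeta$, but never on $\alpha$ or $\rho$. They depend on $R$ only where indicated. Note that $J_{\zeta_\lambda}\ge0$ for every $\lambda$.

\emph{Step 1. The radii $r\ge R^2$.} For $\lambda=1$ and $\lambda=R$,
$$
J_{\zeta_\lambda}(r)=\int_{|y|>r}\Big(\int_{B_\lambda}\zeta_\lambda(x)(V(x)-V(y))^{p-2}K(x-y)\,dx\Big)dy ,
$$
and here $K(x-y)$ is comparable to $K(y)$. Fix $|y|>r$ and let $d=V(1)-V(y)$. Since $t^{-\alpha}\in[\frac12,1]$ for $1\le t\le R^2$, we have
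$$
V(1)-V(R)\le\log R,\qquad V(R)-V(y)\ge\tfrac12\log R\ge1 .
$$
Together with \eqref{Vdiff}, this gives
\begin{align*}
d/3&\le V(x)-V(y)\le d&&\text{for }1\le|x|\le R,\\
d&\le V(x)-V(y)\le d\,(1+|x|^{-\alpha_0}/\alpha_0)&&\text{for }|x|<1.
\end{align*}
For $\lambda=1$ the inner integral is thus at most $Cd^{p-2}K(y)$. For $\lambda=R$ it is at least $cR^Nd^{p-2}K(y)$, as we see by keeping only $1<|x|<R/2$. Hence
\begin{equation}\label{far}
J_\zeta(r)\le C_1R^{-N}J_{\zeta_R}(r)\quad\text{for }r\ge R^2 .
\end{equation}

\emph{Step 2. The radii $r\le R^2$.} If $r\le\rho/2$, then $\zeta=\zeta_\rho=1$ on $B_r$, while $\zeta_\rho\le\zeta$ everywhere. Therefore
\begin{equation}\label{near}
J_\zeta(r)\le J_{\zeta_\rho}(r)\quad\text{for }r\le\rho/2 .
\end{equation}
Now let $\rho/2\le r\le R^2$. Since $|\zeta'|\le C|V'|$, it follows from \eqref{QV} that $J_\zeta(r)\le CQ_V(r)\le CR^{2N}$. Put
$$
H=V(\rho)-V(1)\ge\log(1/\rho)>1 .
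$$
In $J_{\zeta_\rho}(r)$ we keep only the pairs with $\rho/4<|x|<\rho/2$ and $R^2<|y|<2R^2$. For these pairs, $\zeta_\rho(x)-\zeta_\rho(y)=1$. Since
$$
V(\rho/4)-V(\rho)=4^\alpha(V(\rho)-V(4\rho))\le4^{\alpha_0}H,
$$
they also satisfy
$$
H\le V(x)-V(y)\le(1+4^{\alpha_0})H+\log(2R^2)\le C(R)H .
$$
Consequently $J_{\zeta_\rho}(r)\ge c(R)\rho^NH^{p-2}$, and
\begin{equation}\label{mid}
J_\zeta(r)\le C_2(R)\rho^{-N}H^{2-p}J_{\zeta_\rho}(r)\quad\text{for }\rho/2\le r\le R^2 .
\end{equation}
By \eqref{far}, \eqref{near} and \eqref{mid}, inequality \eqref{lin1} holds with
$$
\delta=2C_1R^{-N},\qquad A=2+2C_2(R)\rho^{-N}H^{2-p}.
$$

\emph{Step 3. Choice of the parameters.} Let $\sigma=N-\alpha(\gamma-1)\in[\frac N2,\frac{3N}2]$. Since $\int_{B_\lambda}V^{\gamma-1}=\lambda^\sigma\int_{B_1}V^{\gamma-1}$,
$$
\int_{B_1}V^{\gamma-1}(\zeta-\eta)\,dx\ge\big(4^{-N}-\delta-A\rho^\sigma\big)\int_{B_1}V^{\gamma-1}dx .
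$$
Fix $R\ge8$ so large that $\delta<4^{-N}/2$. It remains to make
$$
A\rho^\sigma=2\rho^\sigma+2C_2(R)\rho^{-\alpha(\gamma-1)}H^{2-p}
$$
small, while respecting \eqref{param}.

If $p>2$, take $\alpha=1/\log(1/\rho)$ and let $\rho\to0$. Then \eqref{param} holds eventually, $\rho^{-\alpha}=e$ and $H\to\infty$. So $A\rho^\sigma\to0$.

If $\gamma<p-1$, fix $\alpha$ as in \eqref{param} and let $\rho\to0$. Then $H\sim\rho^{-\alpha}/\alpha$, and the last term is $O(\rho^{\alpha(p-1-\gamma)})$. Again $A\rho^\sigma\to0$.
\end{proof}

Next we pass from the linearized flux to true solutions.

\begin{Lemma}\label{pair}
There are $L>1$ and bounded symmetric decreasing functions $h_0\prec g_0$ on $B_L$ such that the solutions $\bar u$, $v$ of \eqref{ell} in $B_L$ with data $h_0$, $g_0$ satisfy
\begin{equation}\label{wrong}
\int_{B_1}\bar u^\gamma\,dx>\int_{B_1}v^\gamma\,dx .
\end{equation}
\end{Lemma}

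\begin{proof}
Fix the parameters given by Lemma \ref{linear}; constants may now depend on them. Set $w=\zeta-\eta$ and $U=V+\e w$. Since $|w|\le CV$ and $|w'|\le C|V'|$, the function $U$ is positive and symmetric decreasing for small $\e>0$. By \eqref{lin2}, for such $\e$,
\begin{equation}\label{gain}
\int_{B_1}(U^\gamma-V^\gamma)\,dx=\e\gamma\int_{B_1}V^{\gamma-1}w\,dx+O(\e^2)>0 .
\end{equation}

Let $\pi$ be the probability measure on $B_1\times(\ren\setminus B_1)$ with density
$$
(V(x)-V(y))^{p-1}K(x-y)/Q_V(1).
$$
For a radial function $\psi\in C_c^\infty(\ren)$ that is constant near the origin, define
$$
\theta_\psi(r;x,y)=\frac{\psi(rx)-\psi(ry)}{V(rx)-V(ry)}=r^\alpha\,\frac{\psi(rx)-\psi(ry)}{V(x)-V(y)} .
$$
Then $|\theta_\psi|\le\sup|\psi'/V'|<\infty$ and $r\partial_r\theta_\psi=\theta_{\alpha\psi+x\cdot\nabla\psi}$. A change of variables gives $\int\theta_\psi\,d\pi=J_\psi(r)/Q_V(r)$ and
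$$
Q_U(r)=Q_V(r)\,q(r),\qquad\text{where}\quad q(r)=\int(1+\e\theta_w)^{p-1}d\pi .
$$
Differentiating under the integral sign, we find
\begin{equation}\label{qC2}
|q-1|+|rq'|+|r^2q''|\le C\e\quad\text{on }(0,\infty).
\end{equation}
The functions $\theta_\zeta$ and $\theta_\eta$ are nonnegative and bounded, so $\theta_w^2\le C(\theta_\zeta+\theta_\eta)$. By \eqref{lin1}, $\int\theta_\zeta\,d\pi\le\frac12\int\theta_\eta\,d\pi$. Hence Taylor's formula yields, for small $\e$ and all $r$,
\begin{equation}\label{qle1}
q(r)\le1-\Big(\frac{p-1}2\,\e-C\e^2\Big)\int\theta_\eta\,d\pi\le1 .
\end{equation}

Define radial functions $g$ and $h$ by $\int_{B_r}g=Q_V(r)$ and $\int_{B_r}h=Q_U(r)$. By \eqref{QV},
$$
g=c\,r^{b-N},\qquad h=\Big(q+\frac{rq'}b\Big)g,\qquad c>0 .
$$
Since $b<N$, estimate \eqref{qC2} shows that $h$ is positive and decreasing and that $h\le2g$, provided that $\e$ is small. Fix such an $\e$. By \eqref{qle1}, $h\prec g$.

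The inequality $(\alpha+s)p<N$ is equivalent to $(N-b)(p_s^*)'<N$. So $g,h\in L^m_{loc}(\ren)$ for some $m>(p_s^*)'$. Also,
$$
\int_{\ren}|V(x)-V(y)|^pK(x-y)\,dy=C|x|^{-(\alpha+s)p}\in L^1_{loc}(\ren).
$$
Thus Lemma \ref{sandwich} applies to $(V,g)$ and to $(U,h)$. The solutions $u_L$ and $v_L$ in $B_L$ with data $h$ and $g$ satisfy $u_L\ge(U-U(L))_+$ and $v_L\le V$. Since $U(L)\to0$, by \eqref{gain} we can fix $L>1$ with
$$
\int_{B_1}u_L^\gamma\,dx>\int_{B_1}V^\gamma\,dx .
$$

It remains to truncate the data. By Lemma \ref{weakc} and Fatou's lemma, this strict inequality persists for the solution $\bar u$ with datum $h_0=(1-\frac1k)T_k(h)$, if $k$ is large. Let $g_0=T_n(g)$ with $n\ge k$, and choose $r_0<L$ so that $g\ge k$ on $B_{r_0}$. Then $h_0\le g_0$ on $B_{r_0}$. If $n$ is large, then for all $r\ge r_0$
$$
\int_{B_r}g_0\,dx\ge\Big(1-\frac1k\Big)\int_{B_r}g\,dx\ge\int_{B_r}h_0\,dx .
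$$
Hence $h_0\prec g_0$. Finally, $g_0\le g$ gives $v\le v_L\le V$, and \eqref{wrong} follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th1}.}
Let $B=B_L$, $h_0$, $g_0$, $\bar u$ and $v$ be as in Lemma \ref{pair}. Choose $c\ge0$ so that $h_1=\max\{h_0,c\}\chi_B$ has the same integral as $g_0$. As a function of $|B_r|\in[0,|B|]$, the integral $\int_{B_r}h_1$ equals $\int_{B_r}h_0$ up to some point and is affine afterwards. The integral $\int_{B_r}g_0$ is concave in the same variable. Therefore $h_1\prec g_0$.

By Theorem \ref{ryff}, there are radial $f_j\ge0$ with $f_j^\#=g_0$ that converge weakly to $h_1$ in $L^m(B)$, for a fixed $m>(p_s^*)'$. By Lemma \ref{weakc}, their solutions $u_j$ converge in measure to the solution with datum $h_1$, which is at least $\bar u$. Fatou's lemma and \eqref{wrong} give, for large $j$,
$$
\int_{B_1}(u_j^\#)^\gamma\,dx\ge\int_{B_1}u_j^\gamma\,dx>\int_{B_1}v^\gamma\,dx .
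$$
Since $v$ is the solution with datum $f_j^\#$ and is symmetric decreasing, we can take $f=f_j$. \qed

\subsection{The parabolic problem}
Here even the total mass violates the comparison, and slowing down the symmetrized flow does not help. The mechanism is the faster leakage from tall data, which also underlies the example of \cite{VV} for the porous medium equation.

\begin{Theorem}\label{th2}
Let $p>2$, $0<s<1$, $N\ge1$ and $\kappa>0$. Then there are a bounded radial $u_0\ge0$ on $B_1$ and a time $t>0$ such that the solutions $u$, $v$ of \eqref{par} in $B_1$, with $f=0$ and initial data $u_0$, $u_0^\#$, satisfy
$$
\int_{B_1}u(x,t)\,dx>\int_{B_1}v(x,\kappa t)\,dx .
$$
\end{Theorem}

\begin{proof}
Let $\zeta$ be the cutoff function fixed above, and let $M=\int\zeta$. Since $p>2$,
$$
|\Phi(\zeta(x)-\zeta(x+z))+\Phi(\zeta(x)-\zeta(x-z))|\le C\min\{|z|^p,1\},
$$
so $\Lp\zeta$ is bounded. We may regard $\zeta$ as a stationary solution with this source. By \eqref{contr}, the solution $\bar u$ with $f=0$ and $\bar u(0)=\zeta$ satisfies
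\begin{equation}\label{slow}
\int\bar u(t)\,dx\ge M-C_0t .
\end{equation}

Let $g=\Lambda\chi_{B_\lambda}$ with $\Lambda\ge1$ and $\Lambda|B_\lambda|=M$, so that $\zeta\prec g$. Let $v$ be the solution with $v(0)=g$. Put $c_0=\int_{|z|>2}K$. Keeping only the pairs with one point outside $B_1$, we get $\E(v,T_k(v))\ge c_0\int v^{p-1}T_k(v)$. Testing with $T_k(v)/k$ and letting $k\to0$, we obtain
\begin{equation}\label{fast}
\int v(\kappa t)\,dx\le M-c_0\int_0^{\kappa t}\!\!\int v^{p-1}dx\,d\tau=M-c_0\kappa M\Lambda^{p-2}t+o(t)
\end{equation}
as $t\to0$. Here we used that $v$ is bounded and continuous in time with values in $L^1$. Choose $\Lambda$ with $c_0\kappa M\Lambda^{p-2}>C_0$. By \eqref{slow} and \eqref{fast}, we can fix $t>0$ with $\int\bar u(t)>\int v(\kappa t)$.

By Theorem \ref{ryff}, there are radial $u_{0j}\ge0$ with $u_{0j}^\#=g$ and $u_{0j}\rightharpoonup\zeta$ in $L^2(B_1)$. The corresponding solutions $u_j$ are bounded in
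$$
W=\{u\in L^p(0,t;X(B_1)):u_t\in L^{p'}(0,t;X(B_1)')\}.
$$
By the Aubin--Lions lemma, a subsequence converges weakly in $W$ and almost everywhere. The functions $\Phi(u_j(x,\tau)-u_j(y,\tau))$ are bounded in $L^{p'}(K(x-y)\,dx\,dy\,d\tau)$, so they converge weakly to their pointwise limit. Hence the limit of $u_j$ solves the equation. Since $W$ embeds continuously in $C([0,t];L^2(B_1))$, the convergence is also weak in $L^2$ at each time. The limit therefore has initial datum $\zeta$, and it equals $\bar u$. So $\int u_j(t)\to\int\bar u(t)$, and we take $u_0=u_{0j}$ with $j$ large.
\end{proof}

\section{Comparison of concentrations for $1<p\le2$}\label{sec4}

In this section $1<p\le2$, while $s\in(0,1)$ and $N\ge1$ are arbitrary. We prove two theorems.

\begin{Theorem}\label{th3}
\begin{enumerate}
\item[(i)] Let $f\in L^1(\Om)$. Let $u$ be a solution of \eqref{ell}, and let $v$ be the solution in $\Om^\#$ with datum $f^\#$. Then
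$$
|u|^{p-1}\prec2^{2-p}\,v^{p-1}.
$$
\item[(ii)] Let $\Om$ be a ball, and let $u$, $v$ solve \eqref{ell} with bounded symmetric decreasing data $f\prec g$. Then $u^{p-1}\prec v^{p-1}$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{th4}
Let $u$ solve \eqref{par}. Let $v$ solve $v_t+\kappa\Lp v=g$ in $\Om^\#\times(0,T)$, with zero exterior values and $v(0)=v_0$. Assume one of the following.
\begin{enumerate}
\item[(i)] $\kappa=2^{p-2}$, the data $u_0$ and $f$ are integrable, $v_0=u_0^\#$ and $g(t)=f(t)^\#$.
\item[(ii)] $\kappa=2^{p-2}$, all data are bounded, $v_0$ and $g(t)$ are symmetric decreasing, $u_0\prec v_0$ and $f(t)\prec g(t)$ for a.e. $t$.
\item[(iii)] $\kappa=1$, the data are as in {\rm(ii)}, $\Om=\Om^\#$, and $u_0$ and $f(t)$ are also symmetric decreasing.
\end{enumerate}
Then $u(t)\prec v(t)$ for all $t\in[0,T]$.
\end{Theorem}

In order to use the flux at every radius without any regularity theory, we replace $K$ by
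$$
K_n(z)=(N+sp)\int_{|z|}^\infty t^{1-N}\max\{t,1/n\}^{-2-sp}\,dt .
$$
These kernels are symmetric decreasing and integrable. They equal $K$ for $|z|\ge1/n$, and they increase to $K$. Since $t^{N-1}K_n'(t)$ is nondecreasing, they are also subharmonic in $\ren\setminus\{0\}$. We write $\E_n$ and $\F_n$ for the form and the flux with kernel $K_n$.

\begin{Lemma}\label{approx}
Let $\lambda\ge0$ and $0\le f\in L^\infty(\Om)$. There are uniformly bounded functions $u_n\ge0$, vanishing outside $\Om$, such that
\begin{equation}\label{eqn}
\lambda\int_Eu_n\,dx+\F_n(u_n,E)=\int_Ef\,dx\quad\text{for all measurable }E\subset\Om .
\end{equation}
They converge in $L^p$ to the energy solution $u$ of $\lambda u+\Lp u=f$. They are symmetric decreasing if $\Om$ is a ball and $f$ is symmetric decreasing.
\end{Lemma}

\begin{proof}
Let $I$ be the functional in Definition \ref{energy}, and let $I_n$ be the same functional with $\E_n$ in place of $\E$. We consider $I_n$ on $L^p(\Om)$ if $\lambda=0$, and on $L^2(\Om)$ if $\lambda>0$. With $c_\Om=\int_{|z|>1+\operatorname{diam}\Om}K$, we have $\E_n(\varphi,\varphi)\ge c_\Om\|\varphi\|_p^p$. So $I_n$ has a unique minimizer $u_n$. The symmetry assertion follows from Theorem \ref{riesz}.

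Test the Euler equation with $(u_n)_-$ and with $(u_n-k)_+$, where $c_\Om k^{p-1}=\|f\|_\infty$. This gives $0\le u_n\le k$. Testing with $\chi_E$ gives \eqref{eqn}.

For $n\ge j$ we have $\E_j(u_n,u_n)\le\E_n(u_n,u_n)\le C$. By Jensen's inequality,
$$
\big\|u_n-u_n*K_j/\|K_j\|_1\big\|_p^p\le2C/\|K_j\|_1 ,
$$
and the right-hand side tends to zero as $j\to\infty$. For fixed $j$, the functions $u_n*K_j$ are bounded and equicontinuous. Hence $\{u_n\}$ is relatively compact in $L^p(\Om)$. If $\bar u$ is a limit point, then along a subsequence Fatou's lemma gives
$$
I(\bar u)\le\liminf I_n(u_n)\le\liminf I_n(u)\le I(u).
$$
Thus $\bar u=u$.
\end{proof}

The next lemma compares the flux of a function with that of its rearrangement.

\begin{Lemma}\label{geom}
Let $u\ge0$ be bounded and vanish outside $\Om$, and let $0<|B_r|\le|\Om|$. Choose $E\subset\Om$ and $k\ge0$ such that $|E|=|B_r|$, $u\ge k$ on $E$ and $u\le k$ outside $E$. Then
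$$
\F_n(u,E)\ge2^{p-2}\F_n(u^\#,B_r).
$$
\end{Lemma}

\begin{proof}
Define
$$
S(u,E)=\int_E\int_{\ren\setminus E}\big[(u(x)-k)^{p-1}+(k-u(y))^{p-1}\big]K_n(x-y)\,dy\,dx .
$$
For $a,b\ge0$ we have $2^{p-2}(a^{p-1}+b^{p-1})\le(a+b)^{p-1}\le a^{p-1}+b^{p-1}$. Hence
$$
\F_n(u,E)\ge2^{p-2}S(u,E),\qquad S(u^\#,B_r)\ge\F_n(u^\#,B_r).
$$
Writing $P(A,D)=\int_A\int_{\ren\setminus D}K_n(x-y)\,dy\,dx$, we have
$$
S(u,E)=\int_0^\infty P(\{u>k+t\},E)\,d(t^{p-1})+\int_0^kP(E,\{u>k-t\})\,d(t^{p-1}).
$$
So $S(u,E)\ge S(u^\#,B_r)$ by Theorem \ref{riesz}.
\end{proof}

We come to the main step. Examining the concentration at a maximum point is classical \cite{Ban,Va05}, and is used for $p=2$ in \cite{FV1}. The new point is that the nonlinear flux has the required monotonicity when $p\le2$.

\begin{Lemma}\label{key}
Let $p-1\le\gamma\le1$, and let $u,v$ be bounded, compactly supported and symmetric decreasing. Suppose that
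$$
Z(\rho)=\int_{B_\rho}(u^\gamma-v^\gamma)\,dx,\qquad\rho\ge0,
$$
has a positive global maximum at $\rho=r$. Then $\F_n(u,B_r)>\F_n(v,B_r)$.
\end{Lemma}

\begin{proof}
For $a>b\ge0$, let $G(a,b)=(a^{1/\gamma}-b^{1/\gamma})^{p-1}$. With $\xi=a^{1/\gamma}$ and $\tau=b^{1/\gamma}$,
$$
G_a=\frac{p-1}\gamma\Big(1-\frac\tau\xi\Big)^{p-2}\xi^{\,p-1-\gamma},\qquad
-G_b=\frac{p-1}\gamma(\xi-\tau)^{p-2}\tau^{1-\gamma}.
$$
Both are nonnegative. Since $p\le2$ and $p-1\le\gamma\le1$, the function $G_a$ is nonincreasing in $a$, and $-G_b$ is nondecreasing in $b$. Also, $G_a$ is bounded below by a positive constant when $a$ is bounded.

Let $\bar K(\rho_1,\rho_2)$ be the average of $K_n(x-y)$ over $|x|=\rho_1$ and $|y|=\rho_2$, where $\rho_1<\rho_2$. As a function of $x$, it is radial and subharmonic in $B_{\rho_2}$. So it is nondecreasing in $\rho_1$. As a function of $y$, it is radial, nonnegative and subharmonic for $|y|>\rho_1$, and it vanishes at infinity. So it is nonincreasing in $\rho_2$.

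Put $z=u^\gamma-v^\gamma$ and $a_\theta=v^\gamma+\theta z$ for $0\le\theta\le1$. Each $a_\theta$ is symmetric decreasing. For $0<\e<1$, define
$$
\phi_\e(\theta)=\int_{B_r}\int_{\ren\setminus B_r}G(a_\theta(x)+\e,a_\theta(y))K_n(x-y)\,dy\,dx .
$$
The derivatives of $G$ are bounded on the arguments that occur, and $K_n\in L^1$. Therefore
$$
\phi_\e'(\theta)=\int_{B_r}\omega_1z\,dx-\int_{\ren\setminus B_r}\omega_2z\,dy ,
$$
where
\begin{align*}
\omega_1(x)&=\int_{\ren\setminus B_r}G_a(a_\theta(x)+\e,a_\theta(y))\bar K(|x|,|y|)\,dy,\\
\omega_2(y)&=\int_{B_r}(-G_b)(a_\theta(x)+\e,a_\theta(y))\bar K(|x|,|y|)\,dx .
\end{align*}
By the monotonicity properties above, $\omega_1$ is nondecreasing in $|x|$, and $\omega_2\ge0$ is nonincreasing in $|y|$. Moreover, $\omega_1\ge c>0$ with $c$ independent of $\e$ and $\theta$, because $\int_{\ren\setminus B_r}K_n(x-y)\,dy\ge\int_{|y|>2r}K_n(y)\,dy$ for $x\in B_r$.

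Up to a null set, $\{\omega_1>t\}$ is an annulus $B_r\setminus B_\rho$, and it is all of $B_r$ for $t<c$. The integral of $z$ over it is $Z(r)-Z(\rho)\ge0$. Likewise, $\{\omega_2>t\}$ is an annulus $B_\rho\setminus B_r$, and the integral of $z$ over it is $Z(\rho)-Z(r)\le0$. Integrating in $t$, we obtain $\phi_\e'(\theta)\ge cZ(r)$. We integrate in $\theta$ and let $\e\to0$. By dominated convergence,
$$
\F_n(u,B_r)-\F_n(v,B_r)\ge cZ(r)>0 .\qedhere
$$
\end{proof}

\begin{Lemma}\label{resolvent}
Let $0\le f\in L^\infty(\Om)$, and let $g\in L^\infty(\Om^\#)$ be symmetric decreasing with $f\prec g$. Let $\kappa=2^{p-2}$; if $\Om=\Om^\#$ and $f=f^\#$, we also allow $\kappa=1$. Let $u$ and $v$ be the energy solutions of
$$
\lambda u+\Lp u=f\ \text{ in }\Om,\qquad\lambda v+\kappa\Lp v=g\ \text{ in }\Om^\# .
$$
If $\lambda=0$, then $u^{p-1}\prec v^{p-1}$. If $\lambda>0$, then $u\prec v$.
\end{Lemma}

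\begin{proof}
Let $\Om^\#=B_R$, and let $u_n$, $v_n$ be given by Lemma \ref{approx}. For $0<r\le R$, apply \eqref{eqn} to $u_n$ with the set $E$ of Lemma \ref{geom}, and to $v_n$ with $E=B_r$. We get
\begin{equation}\label{chain}
\lambda\int_{B_r}u_n^\#+\kappa\F_n(u_n^\#,B_r)\le\int_{B_r}f^\#\le\int_{B_r}g=\lambda\int_{B_r}v_n+\kappa\F_n(v_n,B_r).
\end{equation}
In the case $\kappa=1$ with symmetric decreasing $f$, we have $u_n=u_n^\#$, and \eqref{chain} follows directly from \eqref{eqn} with $E=B_r$.

Take $\gamma=p-1$ if $\lambda=0$, and $\gamma=1$ if $\lambda>0$. The function $Z(\rho)=\int_{B_\rho}((u_n^\#)^\gamma-v_n^\gamma)$ is continuous, vanishes at $0$ and is constant for $\rho\ge R$. If it took a positive value, it would have a positive maximum at some $r\in(0,R]$. By Lemma \ref{key}, the left-hand side of \eqref{chain} would then exceed the right-hand side. So $u_n^\gamma\prec v_n^\gamma$, and we let $n\to\infty$.
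\end{proof}

\noindent{\bf Proof of Theorem \ref{th3}.}
Part (ii) is Lemma \ref{resolvent} with $\lambda=0$ and $\kappa=1$.

For (i), note that $T_n(|f|)^\#=T_n(f^\#)$, and that the solutions in $\Om^\#$ with these data increase to $v$. The solution with datum $T_n(f)$ is bounded in absolute value by the one with datum $T_n(|f|)$. We apply Lemma \ref{resolvent} to the latter, with $\lambda=0$ and $\kappa=2^{p-2}$. By homogeneity, the factor $\kappa$ multiplies the $(p-1)$-th power of the symmetrized solution by $2^{2-p}$. Fatou's lemma on each set $E$ of given measure concludes the proof. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{th4}.}
Case (i) follows from (ii) by truncating the data and using \eqref{contr}. In (ii) and (iii) we may assume by comparison that $u_0,f\ge0$. For a time step $\tau$, let $f^i$ and $g^i$ be the integrals of $f$ and $g$ over $((i-1)\tau,i\tau)$. Consider the implicit schemes
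$$
u^i+\tau\Lp u^i=u^{i-1}+f^i,\qquad v^i+\tau\kappa\Lp v^i=v^{i-1}+g^i ,
$$
starting from $u_0$ and $v_0$. The functions $v^i$ are symmetric decreasing, and so are the $u^i$ in case (iii). If $u^{i-1}\prec v^{i-1}$, then for every set $E$
$$
\int_E(u^{i-1}+f^i)\,dx\le\int_{E^\#}(v^{i-1}+g^i)\,dx .
$$
So Lemma \ref{resolvent}, with $\lambda=1/\tau$, gives $u^i\prec v^i$. We conclude by induction and by letting $\tau\to0$. \qed

\medskip
Theorem \ref{th3}(ii) and Lemma \ref{pair} together determine exactly when concentration is monotone in the data.

\begin{Corollary}
Let $p>1$, $sp<N$ and $\gamma>0$. The implication
$$
f\prec g\ \Longrightarrow\ u^\gamma\prec v^\gamma
$$
holds for the solutions of \eqref{ell}, in all balls and for all bounded symmetric decreasing data $f,g$, if and only if $p\le2$ and $\gamma\ge p-1$.
\end{Corollary}

\begin{remark}
The factor $2^{p-2}$ enters only in Lemma \ref{geom}. We do not know whether that lemma holds without it for $p<2$. If it does, then Theorems \ref{th3}(i) and \ref{th4}(i) hold with constant one.
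\end{remark}

\section{Further results.}\label{sec5}

We end with an application to $u_t+\Lp u=0$ in $\ren$, for $\frac{2N}{N+s}<p<2$. Let $\beta=(sp-N(2-p))^{-1}$. V\'azquez \cite{Va21} constructed, for each $M>0$, the Barenblatt solution
$$
\U_M(x,t)=M^{sp\beta}t^{-N\beta}F\big(M^{(2-p)\beta}t^{-\beta}|x|\big),
$$
where $F$ is continuous, positive and decreasing. It has mass $M$ and initial trace $M\delta_0$. He also proved that it attracts the solutions of mass $M$, without a rate.

\begin{Theorem}
Let $0\le u_0\in L^1(\ren)\cap L^\infty(\ren)$ have mass $M>0$, and let $u$ be the solution of the Cauchy problem. Then $u(t)\prec\U_M(2^{p-2}t)$ for all $t>0$.

Assume in addition that $u_0$ is symmetric decreasing and that $\U_M(t_0)\prec u_0$ for some $t_0>0$. The latter condition is automatic if $u_0$ has compact support. Then $\U_M(t+t_0)\prec u(t)\prec\U_M(t)$, and
$$
0\le\int_{B_r}\big(\U_M(x,t)-u(x,t)\big)dx\le\frac{N\beta Mt_0}{t}\quad\text{for all }r,t>0 .
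$$
\end{Theorem}

\begin{proof}
Truncation and cutoff show that compactly supported functions are dense among the $L^2$ functions of finite energy. So the Dirichlet functionals on $B_L$ converge in the sense of Mosco, as $L\to\infty$, to the functional on $\ren$. The gradient flows then converge in $L^2$, see \cite{At}. If $v_0$ is symmetric decreasing and $u_0\prec v_0$, the same relation holds for their restrictions to $B_L$. Therefore Theorem \ref{th4}(ii) and (iii), with $f=g=0$, extend to bounded integrable data on $\ren$.

Let $M'>M$, and define $r_0$ by $|B_{r_0}|\,\|u_0\|_\infty=M$. For small $\tau$ we have $\int_{B_{r_0}}\U_{M'}(\tau)\ge M$. Since $\U_{M'}(\tau)$ is symmetric decreasing, this implies $u_0\prec\U_{M'}(\tau)$. Hence $u(t)\prec\U_{M'}(\tau+\kappa t)$, with $\kappa=2^{p-2}$ in general and $\kappa=1$ for symmetric decreasing $u_0$. We let $\tau\to0$ and $M'\to M$.

If $u_0$ is symmetric decreasing and supported in $B_R$, then $\U_M(t_0)\prec u_0$ as soon as $\|\U_M(t_0)\|_\infty\le M/|B_R|$. Whenever $\U_M(t_0)\prec u_0$, case (iii) gives $\U_M(t+t_0)\prec u(t)$. Since $F$ is decreasing,
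$$
\U_M(x,t+t_0)\ge(1+t_0/t)^{-N\beta}\U_M(x,t)\ge(1-N\beta t_0/t)\,\U_M(x,t),
$$
and the last estimate follows.
\end{proof}

The solution $u(t)=\U_M(t+t_0)$ shows that the rate $1/t$ is optimal under the hypothesis $\U_M(t_0)\prec u_0$.

\end{document}
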